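\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Anderson localized states: a short proof]{A short construction of Anderson
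localized states for the quasi-periodic nonlinear wave equation on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Wang proved that the nonlinear wave equation on $\Z^d$ with a cosine potential
has large families of exponentially localized solutions that are quasi-periodic in time.
We give a short, self-contained proof. It is a KAM iteration whose homological equations
are solved by averaging the linear flow in time. It needs no semi-algebraic geometry, no
diagonalization of the linear part, and no multi-scale analysis of the linearized equation.

\medskip
\noindent\textbf{MSC[2020]:} 37K55, 37K60, 47B36

\noindent\textbf{Key words:} Anderson localization, nonlinear wave equation, KAM theory,
quantum dynamical bounds
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper concerns the lattice equation
\begin{equation}\label{NLW}
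u_{tt}+(H+m)u+\delta u^{p+1}=0,\qquad H=\varepsilon\Delta+V,\qquad
V_n=\cos(n\cdot\alpha+\theta_0),\quad n\in\Z^d.
\end{equation}
Here $\Delta$ is the adjacency matrix of $\Z^d$, $m\in[2,3]$, $p\geq2$ is even, and
$\varepsilon,\delta$ are small. When $\varepsilon=\delta=0$, the site $n$ is a harmonic
oscillator of frequency $\mu_n=\sqrt{V_n+m}\in[1,2]$. Exciting $b$ distinct sites
$n^{(1)},\dots,n^{(b)}$ with amplitudes $a\in[1,2]^b$ gives the solution
\[
u^{(0)}(t,n)=\sum_{l=1}^b a_l\cos(\omega^{(0)}_lt)\,\delta_{n^{(l)},n},\qquad
\omega_l^{(0)}=\mu_{n^{(l)}}.
\]
Shi and Wang \cite{SW23} showed that, for most $m$ and $a$, it survives as an Anderson
localized state: a solution that is quasi-periodic in $t$ and decays exponentially in $n$.
Our aim is a simpler proof of their theorem.

Write $|\cdot|$ for the supremum norm and $e_1,\dots,e_b$ for the standard basis of $\Z^b$.
Set $\mathcal S=\{(\pm e_l,n^{(l)})\}_{l=1}^b$, $c_*=(10^4db^4)^{-1}$ and
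$L=(\varepsilon+\delta)^{-c_*}$. The arithmetic hypotheses are
\begin{align}
\dist(n\cdot\alpha,2\pi\Z)&\geq\nu|n|^{-2d}&&\text{for } n\in\Z^d\setminus\{0\},\label{DCa}\\
\dist(\theta_0+\tfrac12n\cdot\alpha,\pi\Z)&\geq L^{-3d}&&\text{for } |n|\leq2L.\label{DCt}
\end{align}

\begin{thm}\label{main}
Fix $\nu,C_0>0$, an even $p\geq2$ and distinct $n^{(1)},\dots,n^{(b)}\in\Z^d$. Let $\delta>0$
be sufficiently small, let $0\leq\varepsilon\leq C_0\delta$, and assume \eqref{DCa} and
\eqref{DCt}. Then there is $\cM\subset[2,3]$ with
$\meas([2,3]\setminus\cM)\leq\delta^{\frac1{200(b+1)}}$, and for each $m\in\cM$ there is
$\cA\subset[1,2]^b$ with $\meas\cA\geq1-(\varepsilon+\delta)^{c_*/3}$, with the following
property. For every $a\in\cA$, equation \eqref{NLW} has a solution
\[
u(t,n)=\sum_{k\in\Z^b}q(k,n)\cos(k\cdot\omega t),\qquad |\omega-\omega^{(0)}|=O(\delta),
\]
such that $q(k,n)=q(-k,n)\in\R$, $q(\pm e_l,n^{(l)})=a_l/2$ for $1\leq l\leq b$, and
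\[
\sum_{(k,n)\notin\mathcal S}|q(k,n)|e^{|k|+|n|}<\sqrt{\varepsilon+\delta}.
\]
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{SW23}, with one normalization corrected. There the distance in
\eqref{DCt} is taken to $2\pi\Z$. It is used, however, to bound
$|\sin(\theta_0+\frac12n\cdot\alpha)|$ from below \cite[\S3.1]{SW23}, which requires $\pi\Z$.

With $2\pi\Z$ the statement is false. Take $b=1$, $\varepsilon=\delta$ and a unit vector
$e\in\Z^d$. Choose $n^{(1)}$ and $\theta_0\in[0,1]$ with
$\theta_0+(n^{(1)}+\frac e2)\cdot\alpha\in\pi+2\pi\Z$. By \eqref{DCa}, the $2\pi\Z$ version
of \eqref{DCt} holds for all large $L$. But $\mu_{n^{(1)}+e}=\mu_{n^{(1)}}$. For a solution
as in the theorem, the Fourier coefficient of \eqref{NLW} at $(k,n)=(1,n^{(1)}+e)$ would
then read $\delta a_1/2=O(\delta^{3/2})$, which is impossible.
\end{rem}

\subsection{Earlier work}
The proof in \cite{SW23} follows the Craig--Wayne--Bourgain method \cite{CW93,Bou05}. So do
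the results for random potentials \cite{BW08,LW24} and the later ones for quasi-periodic
Schr\"odinger equations \cite{SW24,LSZ25}. That proof establishes a large deviation theorem
(LDT) for the linearized operator on $\Z^{b+d}$, in three ranges of scales. Its inputs are an
LDT for $H$, a coupling lemma and a matrix-valued Cartan estimate. Semi-algebraic geometry,
including a projection lemma based on the Yomdin--Gromov theorem, then turns the LDT into
conditions on $a$. Part of the Newton scheme is quoted from other papers. We know of no other
proof of Theorem \ref{main}.

KAM methods have been applied to lattice equations in \cite{Yua02,GYZ14,HS26}. The closest of
these is the work of Geng, You and Zhao \cite{GYZ14} on quasi-periodic Schr\"odinger equations
with $d=1$. Both \cite{GYZ14} and \cite{HS26} rest on a (block) diagonalization of the linear
part. In our setting \eqref{DCt} involves only finitely many $n$, and $H$ may have no
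eigenvectors at all \cite{JS94}.

\subsection{Ideas of the proof and new ingredients}
Instead of localization we use a property of $H$ that holds for every $\theta_0$: up to time
$T$, the linear flow increases exponentially weighted norms by at most $\exp(C\log^CT)$. The
super-exponential convergence of a KAM scheme absorbs this loss. Three observations make the
argument short.

\smallskip
\noindent\textbf{(i) Time averaging solves the homological equation.}
We invert the homological operator $\cL$ approximately by an integral of $e^{it\cL}$ over
$|t|\leq T$. The remainder is localized in space, and also near the energy $\cL=0$. A
non-resonance condition for one finite matrix therefore forces it to be tiny. The density of
the normal frequencies plays no role.

\smallskip
\noindent\textbf{(ii) The dynamical bound is stable.}
The corrections to the normal form decay in space, so they inherit the bound through Duhamel's
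formula and unitarity. Hence multi-scale analysis is needed only once, for $H$ itself.

\smallskip
\noindent\textbf{(iii) Cramer's rule gives off-diagonal decay.}
Conjugation by an exponential weight does not change determinants. A lower bound on one Schur
determinant thus controls both the size and the decay of a Green's function. No coupling lemma
is needed.

\smallskip
Several ingredients are borrowed. The KAM step on shrinking domains is that of P\"oschel
\cite{Pos96}, with a non-diagonal normal form as in Eliasson--Kuksin \cite{EK10}. The weights
are modelled on Bourgain's \cite{Bou05b}. Inverting a commutator by a filtered time integral
is the device of Hastings's quasi-adiabatic continuation \cite{Has10}. The Vandermonde argument
of \S\ref{harm} comes from \cite{SW23}. The LDT for $H$ and the resulting logarithmic transport
bounds are known \cite{BGS02,Bou05,Liu22,DT07,SS21,Liu23}. We reprove the form we need, by the
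scheme of \cite{BGS02} shortened with weights in the manner of Combes--Thomas \cite{CT73}.
Beyond elementary analysis and linear algebra, the only result we quote is Cartan's classical
minimum modulus estimate.

\subsection{Structure of the paper}
Section \ref{scheme} puts \eqref{NLW} in Hamiltonian form. Section \ref{linear} contains the
linear estimates and solves the homological equation. Section \ref{nonlinear} runs the
iteration and proves Theorem \ref{main}.

\section{The general scheme}\label{scheme}

Constants $C,c>0$ depend only on $b,d,p,\nu,C_0$ and $\cT=\{n^{(1)},\dots,n^{(b)}\}$, and
$\delta$ is small in terms of these. Put $\Z_*=\Z^d\setminus\cT$. If an object depends on $a$
in a subset of $[1,2]^b$, then, unless $a$ is fixed, \emph{its norm means the supremum in $a$
plus the Lipschitz constant in $a$}. Multilinear estimates pass unchanged to these norms.

For matrices indexed by subsets of $\Z^d$ we use the submultiplicative norm
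\[
|A|_\gamma=\sup_x\sum_y|A(x,y)|e^{\gamma|x-y|}.
\]
Let $\ell^2_\gamma$ be the space with norm $\|(e^{\gamma|n|}v_n)\|_2$. By Schur's test, a
symmetric matrix $A$ has norm at most $|A|_{|\gamma|}$ on $\ell^2_\gamma$.

Let $H_*$ be the restriction of $H$ to $\Z_*$, and let $\Omega_0=(H_*+m)^{1/2}$. Cauchy's
formula on a fixed contour around $[1,4]$ and a Neumann series give
\begin{equation}\label{Om0}
|\Omega_0^t-\diag(\mu_n^t)|_{10}\leq C\varepsilon\qquad(t=1,\pm\tfrac12).
\end{equation}

\subsection{Series and brackets}
We work with series $F=\sum F_\sM\sM$, with real coefficients, in the monomials
\[
\sM=\zeta^ky^\beta z^{\xi_1}_{n_1}\cdots z^{\xi_h}_{n_h},\qquad
k\in\Z^b,\ \beta\in\Z_{\geq0}^b,\ n_i\in\Z_*,\ \xi_i=\pm.
\]
One should think of $\zeta_l=e^{ix_l}$ and $z^-=\overline{z^+}$. Put $\deg\sM=2|\beta|_1+h$,
$n^*=\max_i|n_i|$ (zero if $h=0$), and $\langle\sM\rangle=|k|+\deg\sM+n^*$. For $1\leq s\leq2$
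and $r>0$ define
\begin{align*}
\|F\|^\circ_{s,r}&=\sum|F_\sM|\,r^{\deg\sM}\exp\Big(s\langle\sM\rangle-4\sum_i|n_i|\Big),\\
\|F\|_{s,r}&=\sum|F_\sM|\,r^{\deg\sM-2}\exp\Big(s\langle\sM\rangle-4\sum_i|n_i|+12n^*\Big).
\end{align*}
The first norm is for coordinate functions. It is submultiplicative and increasing in $s,r$.
The second is for Hamiltonians. In both,
\begin{equation}\label{lipw}
\text{replacing one $n_i$ by $n_i'$ multiplies the weight by at most }e^{10|n_i-n_i'|}.
\end{equation}
The Poisson bracket is
\[
[F,G]=\sum_l\big(\zeta_l\partial_{\zeta_l}F\,\partial_{y_l}G
-\partial_{y_l}F\,\zeta_l\partial_{\zeta_l}G\big)
+\sum_{n\in\Z_*}\big(\partial_{z_n^+}F\,\partial_{z_n^-}G
-\partial_{z_n^-}F\,\partial_{z_n^+}G\big),
\]
and $\ad_SF=[F,S]$. The substitution $\iota:(\zeta,z^\pm)\mapsto(\zeta^{-1},z^\mp)$ satisfies
$\iota[F,G]=-[\iota F,\iota G]$. Call $F$ \emph{even} if $\iota F=F$ and \emph{odd} if
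$\iota F=-F$. If $S$ is odd, then $\ad_S$ preserves evenness.

\begin{lem}\label{bracket}
For $1\leq s'<s_1,s_2\leq2$, for $1\leq s-\sigma<s\leq 2$ and for $i\geq1$,
\begin{align}
\|[F,S]\|_{s',r}&\leq\frac{\|F\|_{s_1,r}\|S\|_{s_2,r}}{e^2(s_1-s')(s_2-s')},\label{br}\\
\tfrac1{i!}\|\ad_S^iF\|_{s-\sigma,r}&\leq(2\sigma^{-2}\|S\|_{s,r})^i\|F\|_{s,r}.\label{lie}
\end{align}
Both hold also with $\|\cdot\|^\circ$ on the left and on $F$, the norm of $S$ being unchanged.
\end{lem}

\begin{proof}
The bracket of two monomials $\sM,\sM'$ is a combination of monomials $\sM''$, whose
coefficients have absolute sum at most $\langle\sM\rangle\langle\sM'\rangle$. Each has
$\deg\sM''=\deg\sM+\deg\sM'-2$ and $\langle\sM''\rangle\leq\langle\sM\rangle+\langle\sM'\rangle$.

Let $n^*,n'^*$ belong to $\sM,\sM'$. The largest index of $\sM''$ is at most
$\max(n^*,n'^*)$. Deleting a pair $z_n^+,z_n^-$ raises the exponent of the weight by
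$8|n|\leq8\min(n^*,n'^*)$. This is paid for by
\[
12\max(n^*,n'^*)+8\min(n^*,n'^*)\leq12n^*+12n'^*,\qquad 8\min(n^*,n'^*)\leq12n'^*,
\]
for the norms $\|\cdot\|$ and $\|\cdot\|^\circ$ respectively. Now \eqref{br} follows from
$xe^{-\sigma x}\leq(e\sigma)^{-1}$. For \eqref{lie}, apply \eqref{br} in $i$ equal steps from
$s-\sigma/2$ to $s-\sigma$, always with $s_2=s$, and use $i^i\leq e^ii!$.
\end{proof}

\subsection{The Hamiltonian}
At the excited sites put $\rho_l=(a_l^2+2y_l/\omega^{(0)}_l)^{1/2}$, expanded in powers of
$y_l$, and
\[
u_{n^{(l)}}=\tfrac12\rho_l(\zeta_l+\zeta_l^{-1}),\qquad
w_{n^{(l)}}=\tfrac12\omega_l^{(0)}\rho_l(\zeta_l-\zeta_l^{-1}).
\]
On $\Z_*$ put $u=(2\Omega_0)^{-1/2}(z^++z^-)$ and $w=(\Omega_0/2)^{1/2}(z^+-z^-)$. Then
$[w_n,u_{n'}]=\delta_{n,n'}$ and $[u_n,u_{n'}]=0$. Define the even series
\[
N_0=\omega^{(0)}\cdot y+z^-\cdot\Omega_0z^+,\qquad
P_0=\varepsilon\sum_{\{n,n'\}}u_nu_{n'}+\frac\delta{p+2}\sum_{n\in\Z^d}u_n^{p+2},
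\]
where the first sum runs over the edges of $\Z^d$ that meet $\cT$. Direct computation gives
\begin{equation}\label{eqs}
[u_n,N_0+P_0]=w_n,\qquad[w_n,N_0+P_0]=((H+m)u)_n+\delta u_n^{p+1}.
\end{equation}
This is \eqref{NLW}, with $\frac d{dt}=i[\,\cdot\,,N_0+P_0]$.

Let $r_0=e^{-3}$, so that the series $\rho_l$ converge in both norms at $(2,r_0)$. By
\eqref{Om0} and \eqref{lipw},
$\|u_n^{p+2}\|_{2,r_0}\leq Ce^{(14-4(p+2))|n|}\leq Ce^{-2|n|}$. Hence, for a constant $C_1$,
\begin{equation}\label{init}
\|P_0\|_{2,r_0}\leq\kappa_0:=C_1\delta,\qquad
\|u_n\|^\circ_{2,r_0}+\|w_n\|^\circ_{2,r_0}\leq Ce^{-2|n|}.
\end{equation}

\begin{defn}
A \emph{normal form} is a series $N=\omega\cdot y+z^-\cdot\Omega z^+$ with $\Omega$ real
symmetric. It is \emph{admissible at $s$} if $\|N-N_0\|_{s,r}\leq2\kappa_0$. (This norm does
not depend on $r$.) For any series $P$, let $Z(P)$ be its part spanned by the monomials $1$,
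$y_l$ and $z_n^+z_{n'}^-$.
\end{defn}

Although $\|N\|_{s,r}=\infty$, it follows from \eqref{Om0}, \eqref{lipw} and \eqref{br} that
$F\mapsto[F,N]$ is bounded in either norm from $s$ to any $s'<s$. If
$\|S\|_{s,r}\leq\sigma^2/4$, the series $e^{\ad_S}F$ converges by \eqref{lie}, and in either norm
\begin{equation}\label{exp}
\|e^{\ad_S}F-F\|_{s-\sigma,r}\leq4\sigma^{-2}\|S\|_{s,r}\|F\|_{s,r}.
\end{equation}
We also set $e^{\ad_S}N=N+\sum_{i\geq1}\ad_S^{i-1}[N,S]/i!$. The map $\ad_S$ is a derivation of
both the product and the bracket, and all these series converge absolutely. So $e^{\ad_S}$
preserves products and brackets, including brackets with $N$.

\section{Linear analysis}\label{linear}

\subsection{Analysis of $\omega^{(0)}$}\label{harm}
The mass $m$ is used only to avoid resonances of low order.

\begin{lem}\label{mass}
There is $\cM\subset[2,3]$ with $\meas([2,3]\setminus\cM)\leq\delta^{\frac1{200(b+1)}}$ such
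that, for $m\in\cM$,
\[
|k\cdot\omega^{(0)}+\xi\mu_n+\xi'\mu_{n'}|\geq2\delta^{1/100}
\]
whenever $0<|k|\leq L$, $\xi,\xi'\in\{0,\pm1\}$, $n,n'\in\Z_*$ and $|n|,|n'|\leq L$.
\end{lem}

\begin{proof}
Put $\vartheta=L^{-5d}$. For distinct $n,n'$ with $|n|,|n'|\leq L$, \eqref{DCa} and \eqref{DCt} give
\[
|V_n-V_{n'}|=2\big|\sin\tfrac{(n-n')\cdot\alpha}2\,
\sin\big(\theta_0+\tfrac{(n+n')\cdot\alpha}2\big)\big|\geq c\vartheta.
\]
Write the function to be estimated as $f(m)=\sum_{i=1}^{b+2}c_i\mu_{n_i}$, where $n_1=n^{(l)}$
and $c_1=k_l\neq0$. Then $n_i\neq n_1$ for $i\geq2$. With $x_i=\mu_{n_i}^{-2}\in[\frac14,1]$,
we have $f^{(t)}=\lambda_t\sum_ic_ix_i^{t-1/2}$ for nonzero constants $\lambda_t$. If
$\prod_{i\geq2}(x-x_i)=\sum_tp_tx^t$, then
\[
\Big|\sum_{t=0}^{b+1}p_t\lambda_t^{-1}f^{(t)}(m)\Big|
=|c_1|x_1^{-1/2}\prod_{i\geq2}|x_1-x_i|\geq c\vartheta^{b+1}.
\]
The $p_t$ are bounded, and the derivatives of $f$ up to order $b+2$ are $O(L)$. So $[2,3]$ splits
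into $O(L\vartheta^{-b-1})$ intervals, on each of which $|f^{(t)}|\geq c\vartheta^{b+1}$ for
one fixed $t\leq b+1$.

Let $\eta=2\delta^{1/100}$, which is much smaller than $\vartheta^{b+1}$. Suppose that
$\{|f|\leq\eta\}$ has measure $\mu>0$ in such an interval. Then $t\geq1$, and this set contains
$t+1$ points at mutual distances at least $\mu/(t+1)$. The divided difference of $f$ at these
points is a value of $f^{(t)}/t!$, so $\vartheta^{b+1}\leq C\eta\mu^{-t}$. Thus
$\mu\leq C\eta^{1/(b+1)}\vartheta^{-1}$. Summing over the intervals and over the $O(L^{b+2d})$
functions $f$, we remove a set of measure at most
\[
CL^{b+2d+1}\vartheta^{-b-2}\eta^{\frac1{b+1}}\leq CL^{19db}\delta^{\frac1{100(b+1)}}
\leq\delta^{\frac1{200(b+1)}}.\qedhere
\]
\end{proof}

\subsection{Large deviation theorem}
In this subsection the phase $\theta$ of $H=H(\theta)$ varies. Fix $E\in\C$ with $|E|\leq2$,
and let $G_\Lambda(\theta)=(H_\Lambda(\theta)-E)^{-1}$, where $H_\Lambda$ is the restriction to
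$\Lambda\subset\Z^d$. Take a large integer $\ell_0=\ell_0(b,d,\nu)$ and set
\[
\ell_{j+1}=\ell_j^{10d},\qquad D_j=e^{\sqrt{\ell_j}},\qquad\gamma_0=11,\qquad
\gamma_{j+1}=\gamma_j-2\ell_j^{-1/2}.
\]
Then $\gamma_j\geq10$ for all $j$. Since $\delta$ is small, $|\varepsilon\Delta|_{11}\leq1/D_1$.

A \emph{$j$-tile} is a cube $\tau=\ell_jx+[0,\ell_j)^d$ with $x\in\Z^d$. Let $\tau^*$ be the
concentric cube made of $3^d$ such tiles. A finite set $Q$ is \emph{$j$-regular} at $\theta$ if
$G_Q(\theta)$ exists and
\[
|G_Q(\theta)(x,y)|\leq D_je^{-\gamma_j|x-y|}\qquad(x,y\in Q).
\]
The tile $\tau$ is \emph{good} if every union of $j$-tiles in $\tau^*$ is $j$-regular, and
\emph{bad} otherwise. Let $\Theta_j\subset\R/2\pi\Z$ be the set of phases at which
$[0,\ell_j)^d$ is bad. The $j$-tile with corner $n$ is bad at $\theta$ exactly when
$\theta+n\cdot\alpha\in\Theta_j$.

\begin{thm}[LDT]\label{LDT}
For all $j\geq0$, $\meas\Theta_j\leq\exp(-\ell_j^{1/4})$.
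\end{thm}

We need two lemmas.

\begin{lem}\label{glue}
Suppose that $\Lambda\cap\tau^*$ is $j$-regular for every $j$-tile $\tau$ that meets $\Lambda$.
If $\Lambda$ is finite, or if $E$ is outside the spectrum of $H_\Lambda$, then $G_\Lambda$ exists
and $|G_\Lambda|_{\gamma_{j+1}}\leq D_j^2$.
\end{lem}

\begin{proof}
For $x\in\Lambda\cap\tau$, let row $x$ of $\tilde G$ be row $x$ of $G_{\Lambda\cap\tau^*}$,
extended by zero. Then $|\tilde G|_{\gamma_j}\leq(3\ell_j)^dD_j$ and
$\tilde G(H_\Lambda-E)=I+Y$. Here $Y(x,y)=(\tilde G\varepsilon\Delta)(x,y)$ for
$y\notin\tau^*$, and $Y(x,y)=0$ otherwise. Such $y$ have $|x-y|>\ell_j$, so
\[
|Y|_{\gamma_{j+1}}\leq e^{-2\sqrt{\ell_j}}(3\ell_j)^dD_j\leq\tfrac12.
\]
Thus $(I+Y)^{-1}\tilde G$ is a left inverse with the stated bound. In either case it equals
$G_\Lambda$.
\end{proof}

\begin{lem}\label{det}
Let $j\geq1$, and assume that Theorem \ref{LDT} holds for $j-1$. Put $M=\ell_{j-1}^{5d}$ and
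$\varrho=D_{j-1}^{-3}$. Let $\tau$ be a $(j+1)$-tile, and let $\Lambda$ be either a union of
$(j+1)$-tiles in $\tau^*$, or the set $\tau^*\cap\Z_*$. For each $\theta_1\in\R$ there is a
function $f$, holomorphic on $|\theta-\theta_1|\leq\varrho$, such that $|f|\leq(2D_j)^M$ and
$G_\Lambda(\theta)$ exists exactly when $f(\theta)\neq0$. At such points,
\begin{equation}\label{two}
|G_\Lambda|_{\gamma_j}\leq(2D_j)^{2M+3}|f|^{-1},\qquad
|f|\geq\max(1,\|G_\Lambda\|_{\ell^2\to\ell^2})^{-M}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1: there are few bad tiles.} Write $\ell=\ell_{j-1}$. By Cramer's rule, membership
in $\Theta_{j-1}$ is decided by the signs of $O(\ell^{2d})$ real trigonometric polynomials of
degree $O(\ell^d)$. So $\Theta_{j-1}$ consists of $O(\ell^{3d})$ arcs, some of which may be
points. Each has length at most $\exp(-\ell^{1/4})<\nu(3\ell_{j+1})^{-2d}$. By \eqref{DCa},
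each contains $\theta_1+n\cdot\alpha$ for at most one $n\in\tau^*$.

Let $\cB$ be the set of points of $\Lambda$ in those $(j-1)$-tiles that are bad at $\theta_1$ or
meet $\cT$. Then $\#\cB\leq(C\ell^{3d}+b)\ell^d\leq M$, and $\Lambda'=\Lambda\setminus\cB$ is a
union of good $(j-1)$-tiles. Lemma \ref{glue} gives
$|G_{\Lambda'}(\theta_1)|_{\gamma_j}\leq D_{j-1}^2$. By a Neumann series,
$|G_{\Lambda'}(\theta)|_{\gamma_j}\leq2D_{j-1}^2\leq D_j$ on the whole disc.

\textbf{Step 2: the Schur complement.} Let $H_{12}$ and $H_{21}$ be the off-diagonal blocks of
$H_\Lambda$ for the splitting $\Lambda=\cB\cup\Lambda'$. Their $|\cdot|_{11}$ norms are at most
$1$. Put
\[
\Sigma=H_\cB-E-H_{12}G_{\Lambda'}H_{21},\qquad f=\det\Sigma.
\]
Then $|\Sigma|_{\gamma_j}\leq2D_j$. A determinant is bounded by the product of its absolute row
sums, so $|f|\leq(2D_j)^M$. Moreover $G_\Lambda$ exists exactly when $f\neq0$, and then
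\[
G_\Lambda=G_{\Lambda'}+(I_\cB-G_{\Lambda'}H_{21})\,\Sigma^{-1}\,(I_\cB-H_{12}G_{\Lambda'}).
\]
In particular $\Sigma^{-1}$ is a diagonal block of $G_\Lambda$, which gives the second
inequality in \eqref{two}.

For the first, fix $y\in\cB$ and conjugate $\Sigma$ by $\diag(e^{\gamma_j|x-y|})_x$. The
determinant is unchanged, and the absolute row sums are still at most $2D_j$. Cramer's rule for
the conjugated matrix gives
\[
|\Sigma^{-1}(x,y)|e^{\gamma_j|x-y|}\leq(2D_j)^M/|f|.
\]
Therefore
$|f|\,|G_\Lambda|_{\gamma_j}\leq\big(D_j+(1+D_j)^2M\big)(2D_j)^M\leq(2D_j)^{2M+3}$.
\end{proof}

We use Cartan's estimate \cite[\S11.3]{Lev96} in the following form, with an absolute constant
$C$. \emph{Let $f$ be holomorphic on the closed unit disc with $|f|\leq e^U$, and let
$|f(x_0)|\geq e^{-U}$ for some $|x_0|\leq\frac1{20}$. Then for $h\geq1$ we have
$|f|\geq e^{-CUh}$ on $[-\frac1{20},\frac1{20}]$, outside a set of measure $e^{-h}$.}

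\begin{proof}[Proof of Theorem \ref{LDT}]
\textbf{Small scales.} Let $j\in\{0,1\}$. If $|\cos(\theta+n\cdot\alpha)-E|\geq2/D_j$ for all
$n\in\tau^*$, a Neumann series gives $|G_Q|_{11}\leq D_j$ for every $Q\subset\tau^*$. The
remaining phases have measure at most $C\ell_j^dD_j^{-1/2}\leq\exp(-\ell_j^{1/4})$.

\textbf{Large scales.} Assume the theorem for $j-1$ and $j$. Let $\tau=[0,\ell_{j+1})^d$, and
let $\Lambda$ be a union of $(j+1)$-tiles in $\tau^*$. Fix $\theta_1\in\R$ and take $f$ from
Lemma \ref{det}. The phases at which some $j$-tile of $\Lambda$ is bad have measure at most
$(3\ell_{j+1})^d\exp(-\ell_j^{1/4})<\varrho/20$. So there is a real $\theta_2$ with
$|\theta_2-\theta_1|\leq\varrho/20$ at which all these tiles are good. Lemma \ref{glue} and
\eqref{two} give $|f(\theta_2)|\geq D_j^{-2M}$.

Apply Cartan's estimate with $U=2M\sqrt{\ell_j}$ and $h=2\ell_{j+1}^{1/4}$. For real $\theta$
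with $|\theta-\theta_1|\leq\varrho/20$, outside a set of measure $\varrho e^{-h}$, \eqref{two} yields
\[
|G_\Lambda(\theta)|_{\gamma_j}\leq\exp\big(CM\ell_j^{1/2}\ell_{j+1}^{1/4}\big)\leq D_{j+1}.
\]
The last step holds because $M\ell_j^{1/2}=\ell_{j-1}^{10d}$, while
$\ell_{j+1}^{1/4}=\ell_{j-1}^{25d^2}$. So $\Lambda$ is $(j+1)$-regular at these phases. Summing
over $O(1/\varrho)$ intervals and at most $2^{3^d}$ sets $\Lambda$ gives
$\meas\Theta_{j+1}\leq Ce^{-h}\leq\exp(-\ell_{j+1}^{1/4})$.
\end{proof}

We return to the fixed phase $\theta_0$.

\begin{cor}\label{slow}
For $T\geq2$ and $|t|\leq T$, we have $|e^{it\Omega_0}|_{10}\leq\exp(C\log^CT)$.
\end{cor}

\begin{proof}
Let $\eta=1/(4T)$ and $\dist(E,[-\frac54,\frac54])=\eta$. By self-adjointness,
$\|G_\Lambda(\theta_0)\|_{\ell^2\to\ell^2}\leq1/\eta$ for every $\Lambda$. Let $j\geq1$ be the
least index with $D_j\geq1/\eta$. For each $(j+1)$-tile $\tau$, the two inequalities
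\eqref{two} give
\[
|G_{\tau^*\cap\Z_*}(\theta_0)|_{\gamma_j}\leq(2D_j)^{3M+3}\leq D_{j+1}.
\]
By Lemma \ref{glue}, $|(H_*-E)^{-1}|_{10}\leq D_{j+1}^2$. By the choice of $j$,
\[
\log D_{j+1}=(\log D_{j-1})^{100d^2}\leq C+(\log4T)^{100d^2}.
\]
Finally, $e^{it\Omega_0}=\frac1{2\pi i}\oint e^{it\sqrt{E+m}}(E-H_*)^{-1}dE$ along the curve
formed by these $E$. On that curve $|e^{it\sqrt{E+m}}|\leq C$.
\end{proof}

\subsection{The flow of a normal form}
Let $N$ be a normal form and $\cL F=[F,N]$. The series of degree at most $2$ split into
\emph{blocks}, according to $k$, $\beta$ and the signs. A block is an array
$F(n_1,\dots,n_h)$ with $h\leq2$, taken symmetric when the two signs are equal. On it,
\[
\cL=k\cdot\omega+\sum_{i\leq h}\xi_i\Omega^{(i)},
\]
where $\Omega^{(i)}$ is $\Omega$ acting on the $i$-th index. This operator is real and
self-adjoint on $\ell^2(\Z_*^h)$.

The norm $\|F\|_{s,r}$ of a block is $r^{\deg-2}e^{s(|k|+\deg)}$ times the $\ell^1$ norm of
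$W_sF$, where
\begin{equation}\label{W}
W_s=\exp\Big((12+s)n^*-4\sum_i|n_i|\Big),\qquad e^{5n^*}\leq W_s\leq e^{10n^*}.
\end{equation}
Let $X_s$ be the space with norm $\|W_sF\|_2$.

\begin{lem}\label{flow}
Let $N$ be admissible at $s$, and let $T\geq2$. On blocks with $|k|\leq T$, and for $|t|\leq T$,
the norm of $e^{it\cL}:X_s\to X_s$, Lipschitz constant included, is at most
\[
g(T):=\begin{cases}C&\text{if }T\leq\delta^{-1/2},\\
\exp(C\log^CT)&\text{if }T>\delta^{-1/2}.\end{cases}
\]
\end{lem}

\begin{proof}
For $h=2$, the weight $W_s$ is the larger of $e^{(8+s)|n_1|-4|n_2|}$ and
$e^{(8+s)|n_2|-4|n_1|}$. The flow $e^{it\cL}$ is a phase times a tensor product of operators
$e^{\pm it\Omega}$. So, for fixed $a$, it suffices to bound $e^{it\Omega}$ on $\ell^2_{8+s}$ and
on $\ell^2_{-4}$.

The matrix $B=\Omega-\Omega_0$ satisfies $\sum|B(n,n')|W_s(n,n')\leq C\delta$. Hence
\begin{equation}\label{B}
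B:\ell^2_0\to\ell^2_4\qquad\text{and}\qquad B:\ell^2_4\to\ell^2_{8+s}
\end{equation}
have norms $O(\delta)$, Lipschitz constants included. In particular $B=O(\delta)$ on
$\ell^2_4$, on $\ell^2_{8+s}$ and, by transposition, on $\ell^2_{-4}$. By \eqref{Om0},
$\Omega=\diag(\mu_n)+O(\delta)$ on these spaces. So $\|e^{it\Omega}\|\leq e^{C\delta|t|}$, which
settles the case $T\leq\delta^{-1/2}$.

For larger $T$, use Corollary \ref{slow}, \eqref{B} and Duhamel's formula
\[
e^{it\Omega}=e^{it\Omega_0}+i\int_0^te^{i(t-t')\Omega_0}Be^{it'\Omega}\,dt'.
\]
Unitarity on $\ell^2_0$ yields a bound $\exp(C\log^CT)$ on $\ell^2_4$. That bound yields one on
$\ell^2_{8+s}$ by the same formula, and one on $\ell^2_{-4}$ by transposition.

Lastly, $\cL$ has Lipschitz constant $O(\delta T)$ on $X_s$. By Duhamel's formula, the Lipschitz
constant of $e^{it\cL}$ is at most $C\delta T^2$ times the square of the bound just found.
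\end{proof}

\subsection{The homological equation}
\begin{defn}
Let $K\in\N$, and let $\Omega^K$ be the restriction of $\Omega$ to $\{n\in\Z_*:|n|\leq K\}$. We
say that $N$ is \emph{$(K,\eta)$-non-resonant} at $a$ if
\begin{equation}\label{NR}
|k\cdot\omega+\xi\lambda+\xi'\lambda'|\geq\eta
\end{equation}
for all $0<|k|\leq K$, all $\xi,\xi'\in\{0,\pm1\}$ and all eigenvalues $\lambda,\lambda'$ of
$\Omega^K$.
\end{defn}

\begin{prop}\label{hom}
Let $1\leq s-2\sigma<s\leq2$ and $0<\eta\leq\frac12$. On some set of parameters $a$, let $N$ be
admissible at $s$ and $(K,\eta)$-non-resonant. Let $F$ be even, of degree at most $2$, with
$Z(F)=0$. Then there are an odd $S$ and an even $R$ such that $[S,N]=F-R$ and
\[
\|S\|_{s-2\sigma,r}\leq\Gamma\|F\|_{s,r},\qquad
\|R\|_{s-2\sigma,r}\leq\Gamma e^{-\sigma K/10}\|F\|_{s,r}.
\]
Here $T=6K/\eta$ and $\Gamma=C\sigma^{-d}Tg(T)^2$.
\end{prop}

\begin{proof}
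On blocks with $|k|>K$ take $S=0$ and $R=F$; the weight $e^{s|k|}$ gives the bound. On the other
blocks put
\[
\chi(\lambda)=\Big(\frac{\sin(6\lambda/\eta)}{6\lambda/\eta}\Big)^K,\qquad
\psi(\lambda)=\frac{1-\chi(\lambda)}\lambda,
\]
\[
S=\psi(\cL)(1+\chi(\cL))F,\qquad R=\chi(\cL)^2F.
\]
Then $\cL S=F-R$. The function $\chi$ is real and even, $\psi$ is real and odd, and
$\iota\cL=-\cL\iota$. So $S$ and $R$ are real and have the stated parities.

\textbf{Step 1: bounds on $X_s$.} We have $\chi(\lambda)=\int e^{it\lambda}d\varpi(t)$, where
$\varpi$ is a probability measure on $[-T,T]$, namely a $K$-fold convolution of uniform
measures. Hence $\psi(\lambda)=-i\int\!\int_0^te^{it'\lambda}dt'\,d\varpi(t)$. Write $g=g(T)$. By
Lemma \ref{flow}, $\|\chi(\cL)\|\leq g$ and $\|\psi(\cL)\|\leq Tg$ on $X_s$ and on
$X_{s-\sigma}$, Lipschitz constants included.

\textbf{Step 2: $\chi(\cL)$ is small.} We claim that, for each fixed $a$,
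\begin{equation}\label{key}
\|\chi(\cL)\|_{X_s\to X_{s-\sigma}}\leq15\eta^{-1}g\,e^{-\sigma K/10}.
\end{equation}
Let $\|v_0\|_{X_s}=1$ and $v=\chi(\cL)v_0$. Let $\Pi$ be the restriction to $n^*\leq K$. Step 1
and \eqref{W} give $\|v\|_{X_s}\leq g$ and $\|(1-\Pi)v\|_2\leq ge^{-K}$.

All eigenvalues of $\Pi\cL\Pi$ on the range of $\Pi$ have modulus at least $\eta$. For $k\neq0$
this is \eqref{NR}. For $k=0$, the condition $Z(F)=0$ leaves only $\cL=\pm\Omega$ and
$\cL=\pm(\Omega^{(1)}+\Omega^{(2)})$, and $\Omega\geq\frac12$. Since
$\|\Pi\cL(1-\Pi)\|\leq2\|\Omega\|\leq6$ on $\ell^2$, it follows that
\[
\eta\|v\|_2\leq\|\cL v\|_2+7\|(1-\Pi)v\|_2.
\]
On the other hand, $|\lambda\chi(\lambda)|\leq\frac\eta2(|\chi(\lambda)|+3^{-K})$ for all real
$\lambda$, as one sees by separating $|\lambda|\leq\eta/2$ from $|\lambda|>\eta/2$. By the
spectral theorem,
\[
\|\cL v\|_2\leq\tfrac\eta2\big(\|v\|_2+3^{-K}\big).
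\]
Together these give $\|v\|_2\leq15\eta^{-1}ge^{-K}$. By \eqref{W},
$W_{s-\sigma}\leq W_s^{1-\sigma/10}$. So H\"older's inequality gives
$\|v\|_{X_{s-\sigma}}\leq\|v\|_{X_s}^{1-\sigma/10}\|v\|_2^{\sigma/10}$, and \eqref{key} follows.

\textbf{Step 3: conclusion.} Write $\chi_a$ for $\chi(\cL)$ at the parameter $a$. Each term of
\[
\chi_a^2-\chi_{a'}^2=\chi_a(\chi_a-\chi_{a'})+(\chi_a-\chi_{a'})\chi_{a'}
\]
contains a factor to which \eqref{key} applies. (This is why $\chi$ was squared.) So
$\chi(\cL)^2:X_s\to X_{s-\sigma}$ has norm at most $CTg^2e^{-\sigma K/10}$, Lipschitz constant
included. To return to $\ell^1$ norms, use $\|W_sF\|_2\leq\|W_sF\|_1$ and the Cauchy--Schwarz
bound $\|W_{s-2\sigma}v\|_1\leq C\sigma^{-d}\|v\|_{X_{s-\sigma}}$. Then sum over the blocks.
\end{proof}

\section{Nonlinear Analysis}\label{nonlinear}

Fix $m\in\cM$, with $\cM$ as in Lemma \ref{mass}.

\subsection{Extraction of parameters}
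The edge terms of $P_0$ either have $k\neq0$ or are linear in $z$. The terms $u_n^{p+2}$ with
$n\in\Z_*$ have degree at least $4$. So only the terms $u_{n^{(l)}}^{p+2}$ contribute to $Z(P_0)$, and
\begin{equation}\label{twist}
Z(P_0)=\text{const}+c_p\delta\sum_{l=1}^b\frac{a_l^p}{\omega_l^{(0)}}\,y_l,\qquad
c_p=2^{-p-2}\binom{p+2}{p/2+1}.
\end{equation}
Thus, to first order, $a$ moves the frequencies $\omega$ and leaves $\Omega$ unchanged.

\subsection{The Inductive Theorem}
Recall $r_0$ and $\kappa_0$ from \eqref{init}. Put $\tau_*=2(b+2d)+2/c_*+1$ and
\begin{gather*}
\kappa_j=\kappa_0^{(5/4)^j},\qquad r_{j+1}=\kappa_j^{1/3}r_j,\qquad s_j=1+2^{-j},\qquad
\sigma_j=2^{-j-3},\\
K_j=4^j\lfloor\sqrt L\rfloor,\qquad\eta_j=4^{-\tau_*j}\delta^{1/100}.
\end{gather*}
Let $T_j$ and $\Gamma_j$ be the corresponding quantities in Proposition \ref{hom}. For small $\delta$,
\begin{equation}\label{loss}
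14\sigma_j^{-2}\Gamma_j\leq\kappa_j^{-1/20},\qquad e^{-\sigma_jK_j/10}\leq\kappa_j
\qquad(j\geq0).
\end{equation}
The second inequality follows from $\sigma_jK_j\geq2^{j-4}\sqrt L$. For the first, note that
$T_j\leq C^j\delta^{-1/50}$. If $T_j\leq\delta^{-1/2}$, the left side is at most
$C^{j+1}\delta^{-1/50}$, while the right side is at least $\kappa_0^{-1/20-j/80}$. If
$T_j>\delta^{-1/2}$, then $j\geq c\log\frac1\delta$, so $\log T_j\leq Cj$. The logarithm of the
left side is then at most $Cj^C\leq\frac1{20}(\frac54)^j\log\frac1{\kappa_0}$.

\begin{thm}\label{ind}
There are compact sets $[1,2]^b=\cA_0\supset\cA_1\supset\cdots$, normal forms
$N_j=\omega_j\cdot y+z^-\cdot\Omega_jz^+$ and even series $P_j$ on $\cA_j$, and odd series $S_j$
on $\cA_{j+1}$, with the following properties.
\begin{itemize}
\item[\bf(Hi)] $\|P_j\|_{s_j,r_j}\leq\kappa_j$ and
$\|S_j\|_{s_j-2\sigma_j,r_j}\leq\frac14\sigma_j^2\kappa_j^{19/20}$.
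\item[\bf(Hii)] Up to additive constants, $N_{j+1}=N_j+Z(P_j)$ and
$e^{\ad_{S_j}}(N_j+P_j)=N_{j+1}+P_{j+1}$.
\item[\bf(Hiii)] The set $\cA_\infty=\bigcap_j\cA_j$ has measure at least $1-C\delta^{c_*/2}$.
\end{itemize}
\end{thm}

\subsection{Proof of the Inductive Theorem}
Suppose that $N_j$ and $P_j$ have been constructed. By (Hi) and (Hii),
$\|N_j-N_0\|_{s_j,r_j}\leq\sum_{i<j}\kappa_i\leq2\kappa_0$, so $N_j$ is admissible at $s_j$. Let
$\cA_{j+1}$ be the set of $a\in\cA_j$ at which $N_j$ is $(K_j,\eta_j)$-non-resonant.

\textbf{Step 1: the new Hamiltonian.} Drop the index $j$. Write $P=Z(P)+F+P^{\geq3}$, where
$P^{\geq3}$ collects the terms of degree at least $3$. Since $Z(P)$ is even, its $z^+z^-$ part
has a symmetric matrix. So $N+Z(P)$ is again a normal form, up to a constant.

Apply Proposition \ref{hom} to $F$. By \eqref{loss}, the resulting series satisfy
$\|S\|_{s-2\sigma,r}\leq\Gamma\kappa$, which is the bound in (Hi), and
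$\|R\|_{s-2\sigma,r}\leq\Gamma\kappa^2\leq\kappa$. Since $[N,S]=R-F$,
\[
e^{\ad_S}(N+P)=N+Z(P)+P_+,\qquad P_+=P^{\geq3}+R+P',
\]
where
\[
P'=\sum_{i\geq1}\Big(\frac{\ad_S^iP}{i!}+\frac{\ad_S^i(R-F)}{(i+1)!}\Big).
\]
The series $P_+$ is even, and \eqref{lie} gives
$\|P'\|_{s-3\sigma,r}\leq12\sigma^{-2}\Gamma\kappa^2$.

Replacing $r$ by $\kappa^{1/3}r$ multiplies the norm of $P^{\geq3}$ by at most $\kappa^{1/3}$,
and the norm of any series by at most $\kappa^{-2/3}$. As $s_{j+1}=s-4\sigma$, \eqref{loss} gives
\[
\|P_+\|_{s_{j+1},r_{j+1}}\leq(1+13\sigma^{-2}\Gamma)\kappa^{4/3}\leq\kappa^{4/3-1/20}
\leq\kappa^{5/4}.
\]
This proves (Hi) and (Hii).

\textbf{Step 2: the measure.} Suppose first that $K_j\leq L$. We have
$\omega_j=\omega^{(0)}+O(\delta)$, and each eigenvalue of $\Omega_j^{K_j}$ is within $O(\delta)$
of some $\mu_n$ with $n\in\Z_*$, $|n|\leq L$. By Lemma \ref{mass}, the left side of \eqref{NR}
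is at least $2\delta^{1/100}-CL\delta\geq\eta_j$. So $\cA_{j+1}=\cA_j$.

Now suppose that $K_j>L$. Then $j\geq1$ and $4^j>\sqrt L$, so $K_j\leq4^{2j}$ and
$\delta^{-1}\leq C4^{2j/c_*}$. The normal form $N_1$ is given by \eqref{twist}, and $N_j-N_1$ has
norm $O(\delta^{5/4})$, Lipschitz constant included. By Weyl's inequality, the eigenvalues of
$\Omega_j^{K_j}$, listed in increasing order, have Lipschitz constants $O(\delta^{5/4})$.

Given $k\neq0$, choose $l$ with $|k_l|=|k|$. Between two points $a,a'\in\cA_j$ that differ only
in the $l$-th coordinate, $k\cdot\omega_j+\xi\lambda+\xi'\lambda'$ changes by at least
\[
(c\delta-C\delta^{5/4})|k|\,|a-a'|\geq\tfrac c2\delta|a-a'|.
\]
By Fubini's theorem, each of the $O(K_j^{b+2d})$ conditions \eqref{NR} removes measure
$O(\eta_j/\delta)$. By the choice of $\tau_*$,
\[
\meas(\cA_j\setminus\cA_{j+1})\leq CK_j^{b+2d}\eta_j/\delta\leq C4^{-j}.
\]
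Summing over $4^j>\sqrt L$ gives (Hiii). \qed

\begin{proof}[Proof of Theorem \ref{main}]
We work on $\cA_\infty$. By (Hi) and (Hii), $\omega_j$ converges to some
$\omega=\omega^{(0)}+O(\delta)$. Put $\Phi_j=e^{\ad_{S_{j-1}}}\cdots e^{\ad_{S_0}}$, and let $f$
be $u_n$ or $w_n$. By \eqref{exp} and (Hi),
\[
\|\Phi_{j+1}f-\Phi_jf\|^\circ_{s_{j+1},r_{j+1}}\leq\kappa_j^{19/20}\|\Phi_jf\|^\circ_{s_j,r_j}.
\]
With \eqref{init}, this gives $\|\Phi_jf\|^\circ_{s_j,r_j}\leq Ce^{-2|n|}$ for all $j$.

Now set $y=z=0$. Then $\Phi_ju_n$ and $\Phi_jw_n$ become Fourier series in $\zeta$, which
converge as $j\to\infty$ in $\ell^1$ with weight $e^{|k|}$. Call the limits
$\sum_kq(k,n)\zeta^k$ and $\sum_k\tilde q(k,n)\zeta^k$. Since $\Phi_ju_n$ is real and even,
$q(k,n)=q(-k,n)\in\R$. Let $q^{(0)}$ equal $a_l/2$ at $(\pm e_l,n^{(l)})$ and vanish elsewhere.
Summing the increments, we get
\begin{equation}\label{close}
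\sum_k|q(k,n)-q^{(0)}(k,n)|e^{|k|}\leq C\delta^{19/20}e^{-2|n|},
\end{equation}
and the same bound holds for the Lipschitz constant of $q-q^{(0)}$. This implies the last
inequality of the theorem.

The map $\Phi_j$ preserves products and brackets. So \eqref{eqs} and (Hii) give
\[
[\Phi_ju_n,N_j+P_j]=\Phi_jw_n,\qquad
[\Phi_jw_n,N_j+P_j]=((H+m)\Phi_ju)_n+\delta(\Phi_ju_n)^{p+1}.
\]
At $y=z=0$, the bracket with $N_j$ multiplies the $k$-th Fourier coefficient by
$k\cdot\omega_j$. The bracket with $P_j$ is $O(\sigma_j^{-2}\kappa_j)$ by \eqref{br}, and so
tends to $0$. In the limit, $\tilde q=(k\cdot\omega)q$ and
\[
(k\cdot\omega)^2q=(H+m)q+\delta q_*^{p+1},
\]
where $q_*^{p+1}$ is the convolution power in $k$. Therefore
$u(t,n)=\sum_kq(k,n)\cos(k\cdot\omega t)$ solves \eqref{NLW}.

It remains to label the solutions by their true amplitudes $\tilde a_l=2q(e_l,n^{(l)})$. By
\eqref{close}, the function $\tilde a-a$ has supremum and Lipschitz constant
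$O(\delta^{19/20})$ on the compact set $\cA_\infty$. So $a\mapsto\tilde a$ is injective, and its
inverse has Lipschitz constant $1+O(\delta^{19/20})$. The image thus has measure at least
$(1-C\delta^{19/20})\meas\cA_\infty$, and it lies within distance $C\delta^{19/20}$ of
$[1,2]^b$. Let $\cA$ be its intersection with $[1,2]^b$. By (Hiii),
\[
\meas\cA\geq1-C\delta^{c_*/2}\geq1-(\varepsilon+\delta)^{c_*/3}.
\]
Renaming $\tilde a$ as $a$ completes the proof.
\end{proof}

\begin{thebibliography}{Bou05b}

\bibitem[Bou05]{Bou05} J.~Bourgain, \emph{Green's function estimates for lattice Schr\"odinger
operators and applications}, Ann. of Math. Stud. 158, Princeton Univ. Press, 2005.

\bibitem[Bou05b]{Bou05b} J.~Bourgain, On invariant tori of full dimension for 1D periodic NLS,
\emph{J. Funct. Anal.} 229 (2005), 62--94.

\bibitem[BGS02]{BGS02} J.~Bourgain, M.~Goldstein and W.~Schlag, Anderson localization for
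Schr\"odinger operators on $\Z^2$ with quasi-periodic potential, \emph{Acta Math.} 188 (2002),
41--86.

\bibitem[BW08]{BW08} J.~Bourgain and W.-M.~Wang, Quasi-periodic solutions of nonlinear random
Schr\"odinger equations, \emph{J. Eur. Math. Soc.} 10 (2008), 1--45.

\bibitem[CT73]{CT73} J.-M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem[CW93]{CW93} W.~Craig and C.~E.~Wayne, Newton's method and periodic solutions of
nonlinear wave equations, \emph{Comm. Pure Appl. Math.} 46 (1993), 1409--1498.

\bibitem[DT07]{DT07} D.~Damanik and S.~Tcheremchantsev, Upper bounds in quantum dynamics,
\emph{J. Amer. Math. Soc.} 20 (2007), 799--827.

\bibitem[EK10]{EK10} L.~H.~Eliasson and S.~B.~Kuksin, KAM for the nonlinear Schr\"odinger
equation, \emph{Ann. of Math.} 172 (2010), 371--435.

\bibitem[GYZ14]{GYZ14} J.~Geng, J.~You and Z.~Zhao, Localization in one-dimensional
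quasi-periodic nonlinear systems, \emph{Geom. Funct. Anal.} 24 (2014), 116--158.

\bibitem[Has10]{Has10} M.~B.~Hastings, Locality in quantum systems, arXiv:1008.5137.

\bibitem[HS26]{HS26} S.~Hu and Y.~Sun, Localized state for nonlinear disordered Stark model,
arXiv:2603.09243.

\bibitem[JS94]{JS94} S.~Jitomirskaya and B.~Simon, Operators with singular continuous spectrum
III. Almost periodic Schr\"odinger operators, \emph{Comm. Math. Phys.} 165 (1994), 201--205.

\bibitem[Lev96]{Lev96} B.~Ya.~Levin, \emph{Lectures on entire functions}, Transl. Math. Monogr.
150, Amer. Math. Soc., 1996.

\bibitem[LSZ25]{LSZ25} S.~Liu, Y.~Shi and Z.~Zhang, Anderson localized states for the nonlinear
Maryland model on $\Z^d$, arXiv:2502.16397.

\bibitem[Liu22]{Liu22} W.~Liu, Quantitative inductive estimates for Green's functions of
non-self-adjoint matrices, \emph{Anal. PDE} 15 (2022), 2061--2108.

\bibitem[Liu23]{Liu23} W.~Liu, Power law logarithmic bounds of moments for long range operators
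in arbitrary dimension, arXiv:2212.02411.

\bibitem[LW24]{LW24} W.~Liu and W.-M.~Wang, Nonlinear Anderson localized states at arbitrary
disorder, \emph{Comm. Math. Phys.} 405 (2024).

\bibitem[P\"os96]{Pos96} J.~P\"oschel, A KAM-theorem for some nonlinear partial differential
equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 23 (1996), 119--148.

\bibitem[SS21]{SS21} M.~Shamis and S.~Sodin, Upper bounds on quantum dynamics in arbitrary
dimension, arXiv:2111.10902.

\bibitem[SW23]{SW23} Y.~Shi and W.-M.~Wang, Anderson localized states for the quasi-periodic
nonlinear wave equation on $\Z^d$, arXiv:2306.00513.

\bibitem[SW24]{SW24} Y.~Shi and W.-M.~Wang, Anderson localized states for the quasi-periodic
nonlinear Schr\"odinger equation on $\Z^d$, arXiv:2405.17513.

\bibitem[Yua02]{Yua02} X.~Yuan, Construction of quasi-periodic breathers via KAM technique,
\emph{Comm. Math. Phys.} 226 (2002), 61--100.

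\end{thebibliography}

\end{document}
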